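\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Theorem}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\Int}{\mathrm{int}}
\newcommand{\Sum}{\mathrm{sum}}
\newcommand{\pn}{\mathrm{pn}}
\newcommand{\tors}{\mathrm{tors}}
\newcommand{\CT}{\mathrm{CT}}
\newcommand{\Loc}{\mathrm{Loc}_p(0)}
\newcommand{\RG}{\mathbf{R}\Gamma}
\newcommand{\RHom}{\mathbf{R}\mathrm{Hom}}
\newcommand{\dd}{{\dagger\dagger}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ff}{\mathfrak{f}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
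\newcommand{\tX}{\widetilde{X}}
\newcommand{\tZ}{\widetilde{Z}}
\newcommand{\hot}{\mathbin{\widehat\otimes}}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Sel}{Sel}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\len}{len}
\DeclareMathOperator{\Div}{Div}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\Col}{Col}
\DeclareMathOperator{\Cone}{Cone}

\title{Codimension two cycles for tensor products of Hida families\\ without the main conjecture}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lei and Palvannan expressed the codimension two cycle cut out by two $p$-adic $L$-functions of a tensor product of Hida families in terms of two pseudo-null Selmer modules. They assumed two main conjectures, coprimality of the $p$-adic $L$-functions, a Gorenstein condition and a local condition at $p$. For two Hida families we prove a formula, with Hida's analytic $p$-adic $L$-functions, that needs none of these four hypotheses. It specializes to theirs, with explicit extra terms when the local condition fails, whenever the two sides of their formula are defined. In that case both main conjectures follow. For three Hida families we remove three of the hypotheses and need only the quotient of the two main conjectures. We also show that coprimality can fail, which answers a question of theirs.
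\end{abstract}

\tableofcontents

\section{Introduction}

A main conjecture says nothing about pseudo-null modules. Higher codimension Iwasawa theory, which goes back to \cite{BCG}, tries to measure such modules by several $p$-adic $L$-functions at once. Lei and Palvannan \cite{LP} did this for tensor products of Hida families, conditionally on the main conjectures. We begin with their setting.

Fix a prime $p\ge5$ and primitive ordinary cuspidal Hida families $F,G,H$. Write $R_F$ for the normalized Hecke ring of $F$ and $L_F$ for its Galois lattice, and similarly for $G$ and $H$. We keep the standing conventions of \cite{LP}. The residual representations are absolutely irreducible and $p$-distinguished. Hence $L_F$ is free of rank two and has a $G_{\Q_p}$-stable line $\Fil L_F$ with free unramified quotient. The common ring of constants $O$ is large, and the completed tensor products over $O$ of the Hecke rings are normal local domains. They are Cohen--Macaulay, being finite free over power series rings.

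Let $\psi$ be a finite order character of $G_\Q$ with values in $O^\times$. Let $\Sigma$ be a finite set of places containing $p$, $\infty$ and all ramified primes, and let $\Sigma_0$ be the set of its finite primes other than $p$. Let $\Gamma$ be the Galois group of the cyclotomic $\Z_p$-extension, with tautological character $\kappa$. Pontryagin duals are written $(\cdot)^\vee$.

\subsection*{Tensor product of two Hida families}
Here $R_0=R_F\hot R_G$ and $L=L_F\hot L_G(\psi)$, with
\[
\Fil_\I L=\Fil L_F\hot L_G(\psi),\qquad \Fil_\II L=L_F\hot\Fil L_G(\psi).
\]
We let $\theta_\I$ and $\theta_\II$ be Hida's three-variable Rankin--Selberg $p$-adic $L$-functions with $F$, respectively $G$, dominant. Each is multiplied by a generator of the congruence ideal of the dominant family. Section \ref{sec:BF} fixes the normalization.

\subsection*{Tensor product of three Hida families}
Here $R_0=R_F\hot R_G\hot R_H$ and $L=L_F\hot L_G\hot L_H(\psi)$. The unbalanced submodule $\Fil_\I L$ is obtained by replacing $L_F$ with $\Fil L_F$. The balanced submodule $\Fil_\II L$ is the sum of the three submodules obtained by making this replacement in two factors. The four-variable unbalanced $p$-adic $L$-function is conjectural in \cite{LP}, so in this setting $\theta_\I,\theta_\II$ stand for any two nonzero elements of $\Frac(R_0[[\Gamma]])$.

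\subsection{Main results in higher codimension Iwasawa theory}

In both settings put
\[
R=R_0[[\Gamma]],\qquad T=L\otimes_{R_0}R(\kappa^{-1}),\qquad T^\star=\Hom_R(T,R(1)),
\]
and let $D=T\otimes_RR^\vee$ and $D^\star=T^\star\otimes_RR^\vee$. The index $i$ runs over $\{\I,\II\}$. These modules inherit submodules $\Fil_i$, with $\Fil_iT^\star=(\Fil_iT)^\perp$. Write $\Fil_\Int$ and $\Fil_\Sum$ for their intersection and sum, and $\gr=\Fil_\Sum/\Fil_\Int$. For $\bullet\in\{\Int,\I,\II,\Sum\}$ let
\[
\Sel_\bullet(D)=\ker\Big(H^1(G_\Sigma,D)\to H^1(\Q_p,D/\Fil_\bullet D)\oplus\bigoplus_{l\in\Sigma_0}H^1(\Q_l,D)\Big).
\]
The modules that concern us are
\[
S_i=\Sel_i(D)^\vee,\qquad X=\Sel_\Sum(D)^\vee,\qquad Z=\Sel_\Int(D)^\vee,\qquad Z^\star=\Sel_\Int(D^\star)^\vee.
\]

Let $M$ be a finitely generated $R$-module. We write $M_\pn$ for its largest pseudo-null submodule, $M^\dagger=\Hom_R(M,R)$, and $E^j(M)=\Ext_R^j(M,R)$. If $M$ is pseudo-null, then $c_2(M)=\sum_\fq\len(M_\fq)\,\fq$, summed over the primes of height two. For any $M$ we put
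\[
\partial(M)=c_2\big(\coker(M\to M^\dd)\big).
\]

The main theorem of \cite{LP} has four hypotheses.
\begin{description}
\item[MC.] Each $S_i$ is torsion and $\Div S_i=\Div\theta_i$.
\item[GCD.] The $\theta_i$ lie in $R$ and generate an ideal of height at least two.
\item[GOR.] The Hecke rings are Gorenstein.
\item[$\Loc$.] No constituent of the residual representation of $G_{\Q_p}$ on $T$ is trivial or equal to the Teichm\"uller character $\omega$.
\end{description}
Under $\Loc$, our $Z$ and $Z^\star$ are the duals of $\Sel_\I\cap\Sel_\II$ used there \cite[\S4]{LP}. The conclusion of that theorem is
\begin{equation}\label{eq:LP}
c_2\big(R/(\theta_\I,\theta_\II)\big)=c_2(Z)+c_2(Z^\star)+\sum_{l\in\Sigma_0}c_2\big((W_l)_\pn\big),\qquad W_l=H^0(\Q_l,D)^\vee.
\end{equation}

Without $\Loc$ there are two more terms. Abbreviate $c_2(H^0(K,\cdot)^\vee)$ to $h(K,\cdot)$. The modules to which we apply this are pseudo-null by Lemma \ref{lem:local}. Let
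\begin{align*}
Y&=\ker\big(H^1(G_\Sigma,T)\to H^1(\Q_p,T/\Fil_\Sum T)\big),\\
e(T)&=h(\Q_p,D/\Fil_\Int D)-h(\Q_p,\gr D)-h(\Q,D)+\partial(Y).
\end{align*}
Define $Y^\star$ and $e(T^\star)$ in the same way from $T^\star$, and put
\[
\ff=\sum_{l\in\Sigma_0}c_2\big((W_l)_\pn\big)+e(T)+e(T^\star).
\]
Under $\Loc$ we have $e(T)=e(T^\star)=0$ (Remark \ref{rem:e}).

Our first result says that for two families the formula holds as soon as its two sides are defined. The main conjectures become part of the conclusion.

\begin{Theorem}\label{thm:1}
In the setting of two Hida families, suppose that {\rm GCD} holds and that $Z$ and $Z^\star$ are pseudo-null. Then {\rm MC} holds, and
\begin{equation}\label{eq:main}
c_2\big(R/(\theta_\I,\theta_\II)\big)=c_2(Z)+c_2(Z^\star)+\ff.
\end{equation}
\end{Theorem}

To drop these last assumptions we extend both sides. Let $\fa$ be the fractional ideal $R\theta_\I+R\theta_\II$. The cycle $\partial(\fa)=c_2(\fa^\dd/\fa)$ is always defined, and under GCD it is the left side of \eqref{eq:main}. If $R$ is factorial and $g=\gcd(\theta_\I,\theta_\II)$, it equals $c_2(R/(\theta_\I/g,\theta_\II/g))$.

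On the algebraic side, the Cassels--Tate pairing between $Z$ and $Z^\star$ gives a sequence
\begin{equation}\tag{CT}
0\to B'\to E^1(Z^\star)\to Z\to B\to0
\end{equation}
which is exact modulo pseudo-null modules. Any such sequence has an Euler characteristic in the group of codimension two cycles. Both the sequence and its Euler characteristic $\chi(\CT)$ are constructed in Section \ref{sec:CT}, from Galois cohomology alone.

\begin{Theorem}\label{thm:2}
In the setting of two Hida families, for all $F$, $G$ and $\psi$,
\begin{equation}\label{eq:general}
c_2(\fa^\dd/\fa)=\chi(\CT)+c_2\big(E^2(Z^\star)\big)+\ff.
\end{equation}
At a height two prime $\fq$ where $Z_\fq$ and $Z^\star_\fq$ have finite length, the coefficients of $\chi(\CT)$ and $c_2(E^2(Z^\star))$ are $\len Z_\fq$ and $\len Z^\star_\fq$.
\end{Theorem}

Theorem \ref{thm:2} does not even assume that the $S_i$ are torsion. For three families, we need only the quotient of the two main conjectures.

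\begin{Theorem}\label{thm:3}
In either setting, let $\theta_\I,\theta_\II$ be any nonzero elements of $\Frac(R)$. Suppose that the $S_i$ are torsion and that
\begin{equation}\label{eq:ratio}
\Div\theta_\I-\Div\theta_\II=\Div S_\I-\Div S_\II.
\end{equation}
Then the conclusions of Theorem \ref{thm:2} hold. In particular {\rm MC} and {\rm GCD} imply that $Z$ and $Z^\star$ are pseudo-null and that \eqref{eq:main} holds, without {\rm GOR} or $\Loc$.
\end{Theorem}

Theorem \ref{thm:3} contains \eqref{eq:LP}. In Proposition \ref{prop:unb} we also treat two unbalanced functions, a case left aside in \cite[\S1.4]{LP}.

\subsection{The coprimality question}

Lei and Palvannan ask, tentatively, whether GCD holds \cite[\S1.3]{LP}. In general it does not, so Theorem \ref{thm:2} covers cases that a proof of the main conjectures would not bring within reach of \eqref{eq:LP}.

\begin{Theorem}\label{thm:4}
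Let $p=11$ and $\psi=\omega^{-1}$. Let $F$ and $G$ be the Hida families through the newforms of weight $2$ and level $49$, and of weight $3$ and level $7$, with complex multiplication by $\Q(\sqrt{-7})$. Then the standing conventions, {\rm GOR} and $\Loc$ hold, but $(\theta_\I,\theta_\II)$ is an ideal of height one in $R$.
\end{Theorem}

\subsection{Earlier work and concluding remarks}

The formulas of \cite{BCG} and \cite{LP19} reach analytic $p$-adic $L$-functions through main conjectures. So do those of \cite{BCG2}, which introduces exterior powers and allows common factors for CM fields. Kataoka \cite{Ka1,Ka2} recast the subject in terms of perfect complexes and obtained exact sequences for algebraic $p$-adic $L$-functions, for CM fields and supersingular elliptic curves. Our algebra is close in spirit to these works. It relies on Nekov\'a\v{r}'s Selmer complexes and his form of Flach's pairing \cite{Nek,Fl}.

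We avoid the main conjecture by observing that $\partial(\fa)$ depends only on the ratio $\theta_\I/\theta_\II$. This ratio is determined by the two reciprocity laws of Kings, Loeffler and Zerbes \cite{KLZ} for a single Beilinson--Flach class. Using these two laws to pass between main conjectures is an idea of Wan \cite{Wan}, developed in \cite{Ca,BSTW} when one family has complex multiplication. We use no Euler system bound, and hence no big image hypothesis.

Two things are not achieved. We do not prove that any Selmer module is pseudo-null. For three families, we do not prove \eqref{eq:ratio} for analytic functions.

\section{Structural properties of Selmer groups}\label{sec:selmer}

Sections \ref{sec:selmer} and \ref{sec:CT} apply to any Cohen--Macaulay normal local domain $R_0$ that is finite over a power series ring over $\Z_p$, and to any free $R_0$-module $L$ with a continuous action of $G_\Sigma$. Let $d^+$ be the rank of the part of $L$ fixed by complex conjugation. We are given $G_{\Q_p}$-stable submodules $\Fil_iL$ of rank $d^+$ such that the chains $0\subset\Fil_\Int L\subset\Fil_iL\subset\Fil_\Sum L\subset L$ have free successive quotients. We assume:
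\begin{equation}\tag{NE}
\text{some $\sigma\in G_{\Q_p(\mu_{p^\infty})}$ satisfies $\det(\sigma-1\mid L)\neq0$.}
\end{equation}
Put $N_i=\Fil_\Sum T/\Fil_iT$, and let $r$ be its rank. Then $\gr T=N_\I\oplus N_\II$ and $\gr T^\star=N_\I^\star\oplus N_\II^\star$. The roles of $T$ and $T^\star$ are symmetric.

We use the following facts from \cite[\S1.6]{FK} and \cite{Nek}. The local and global Galois cohomology complexes of a free $R$-module are perfect, with amplitude $[0,2]$, and commute with derived change of coefficients. They satisfy the usual Euler characteristic formulas. Local Tate duality and Poitou--Tate duality hold both for Pontryagin duals and for $\RHom_R(\cdot,R)$.

\subsection{Local cohomology}

Identify $R$ with $R_0[[t]]$, where $1+t$ generates $\Gamma$. Call a prime of $R$ \emph{special} if it contains a monic polynomial in $t$.

\begin{lemma}\label{lem:special}
If $\fq$ is a special prime of height two, then $R_\fq$ is regular.
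\end{lemma}
\begin{proof}
By Weierstrass preparation, $\fq$ contains a distinguished polynomial $f$. The ring $R/(f)=R_0[t]/(f)$ is finite free over $R_0$, so $\fq_0=\fq\cap R_0$ has height one. Let $\pi$ be a uniformizer of $(R_0)_{\fq_0}$. Then $\fq R_\fq=(\pi,f,g)$, where $g$ lifts an irreducible factor of $f$ over the residue field of $\fq_0$. Since $f\in(\pi,g)$, two generators suffice.
\end{proof}

\begin{lemma}\label{lem:local}
Let $v$ be a finite prime. Let $M$ be $T$ or $T^\star$ or, if $v=p$, a subquotient formed from their filtrations. There is an ideal $J_v$ that kills $H^0(\Q_v,M\otimes_RN)$ for every $R$-module $N$, contains a monic polynomial, and has height at least two if $v=p$. At a prime not containing $J_v$, the complex $\RG(\Q_v,M)$ is a free module placed in degree one, and it is zero if $v\ne p$.
\end{lemma}
\begin{proof}
For $g\in G_{\Q_v}$, the element $\det(g-1\mid M)$ kills the invariants. Since $G_{\Q_v}$ has open image in $\Gamma$, we can choose $g$ with $\kappa(g)=(1+t)^{p^n}$. The determinant is then a unit times a monic polynomial. Let $f$ be the product of these polynomials over the finitely many $M$. For $v\neq p$ take $J_v=(f)$. For $v=p$ adjoin the product of the elements $\det(\sigma-1\mid M)$. By (NE) this is a nonzero element of $R_0$, hence a nonzerodivisor modulo $f$.

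By local duality, $J_v$ kills $H^2(\Q_v,M)$ and $H^2(\Q_v,M^\star)$. So away from $J_v$ the complex has amplitude $[1,1]$, and its rank is given by the Euler characteristic.
\end{proof}

In particular $H^0(\Q_v,M)=0$. The modules $H^1(G_\Sigma,T)$, $H^1(G_\Sigma,T^\star)$ and $H^1(\Q_p,M)$ are torsion-free. Indeed, for $a\ne0$ the associated primes of $R/a$ have height one, so $H^0(\Q_p,M/aM)=0$. Put
\[
P_i=H^1(\Q_p,N_i^\star),\qquad P=P_\I\oplus P_\II.
\]

\begin{lemma}\label{lem:P}
Suppose that $r=1$ or that $\Loc$ holds. Then $P_i^\dd$ is free of rank $r$, and $\partial(P)=h(\Q_p,\gr D^\star)$.
\end{lemma}
\begin{proof}
Under $\Loc$, the module $P_i$ is free and both cycles vanish. Suppose that $r=1$. A minimal complex for $\RG(\Q_p,N_i^\star)$ has the ranks of the residual cohomology. It is $R\to R^2$ in degrees $0,1$ if the residual character is trivial, $R^2\to R$ in degrees $1,2$ if it is $\omega$, and $R$ in degree $1$ otherwise.

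In the first two cases let $a,b$ be the entries of the differential. Then $R/(a,b)$ is $H^0(\Q_p,N_i^\star\otimes R^\vee)^\vee$, respectively $H^2(\Q_p,N_i^\star)$. It is pseudo-null by Lemma \ref{lem:local}, so $a,b$ is a regular sequence. Thus $P_i\cong(a,b)$ in the first case. In the other two cases $P_i\cong R$ and the invariants vanish.
\end{proof}

\begin{remark}\label{rem:e}
Under $\Loc$ all the terms $h(\cdot,\cdot)$ vanish. Moreover $H^1(G_\Sigma,T)$ is then the kernel of a map of free modules, hence reflexive. So is $Y$, being the kernel of a map from it to a torsion-free module. Thus $e(T)=0$, and likewise $e(T^\star)=0$.

These terms are not always zero. Suppose that $F$ and $G$ have complex multiplication, so that $T$ splits over $\Q_p$, and that the residual representation of $G_\Q$ on $T$ has no invariants. Then $e(T)=h(\Q_p,D/\Fil_\Sum D)$. This is nonzero when the character on $T/\Fil_\Sum T$ is residually trivial.
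\end{remark}

\begin{remark}
The main conjectures in \cite{LP} use inertia, not $G_{\Q_p}$, in the condition at $p$. This does not change the divisors. The difference is controlled by the kernel of $\mathrm{Frob}_p-1$ on $H^0(I_p,D/\Fil_iD)^\vee$. This endomorphism has pseudo-null cokernel by Lemma \ref{lem:local}, hence pseudo-null kernel.
\end{remark}

\subsection{Selmer complexes}

Since $W_l=H^2(\Q_l,T^\star)$, we can define
\[
C_\bullet=\Cone\Big(\RG(G_\Sigma,T^\star)\to\RG\big(\Q_p,T^\star/(\Fil_\bullet T)^\perp\big)\oplus\bigoplus_{l\in\Sigma_0}W_l[-2]\Big)[-1].
\]
Define $C^\star_\bullet$ by exchanging $T$ and $T^\star$. These complexes have cohomology in degrees $1,2,3$ only. We have $H^1(C_\Int)=Y^\star$ and $H^1(C^\star_\Int)=Y$.

The complex $C_\bullet$ is the Selmer complex of $T^\star$ with local conditions $\RG(\Q_p,(\Fil_\bullet T)^\perp)$ at $p$ and $\tau_{\le1}\RG(\Q_l,T^\star)$ at $l\in\Sigma_0$. Compare it with compactly supported cohomology, which is $H^{3-j}(G_\Sigma,D)^\vee$ in degree $j$. With local duality, this gives the exact sequence
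\begin{equation}\label{eq:PT}
0\to\Sel_\bullet(D)^\vee\to H^2(C_\bullet)\to H^0(\Q_p,D/\Fil_\bullet D)^\vee\to H^0(\Q,D)^\vee\to H^3(C_\bullet)\to0.
\end{equation}
Its last three terms are pseudo-null. Put $Y_0=H^1(C_\Sum)$, $\tX=H^2(C_\Sum)$ and $\tZ=H^2(C_\Int)$. Note that $\tX^\dd=X^\dd$. The triangle $C_\Sum\to C_\Int\to\RG(\Q_p,\gr T^\star)$ gives the exact sequence
\begin{equation}\label{eq:long}
0\to Y_0\to Y^\star\to P\to\tX\to\tZ\to H^0(\Q_p,\gr D)^\vee\to H^3(C_\Sum)\to H^3(C_\Int)\to0.
\end{equation}
In the same way, the triangle $C_\Sum\to C_i\to\RG(\Q_p,N_i^\star)$ shows that $S_i$ agrees with $\tX/\im P_i$ at all primes of height at most one. We let
\[
\fb=\im\big(P^\dd\to X^\dd\big).
\]
When $r=1$, let $x_i\in X^\dd$ be the image of a generator of $P_i^\dd$. Then $\fb=Rx_\I+Rx_\II$.

\begin{lemma}\label{lem:dual}
Let $C'=\RHom_R(C_\Sum,R)[-3]$. There is a map $C^\star_\Int\to C'$ which, at each prime $\fq$ of height at most two, sits in a triangle
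\[
(C^\star_\Int)_\fq\to C'_\fq\to\bigoplus_{l\in\Sigma_0}E^2(W_l)_\fq[-2].
\]
If $\fq$ is not special, then $(C_\Sum)_\fq$ is represented by a complex $R_\fq^m\to R_\fq^{m+r}$ in degrees $1,2$.
\end{lemma}
\begin{proof}
By duality, $C'$ is the Selmer complex of $T$ with local conditions $\RG(\Q_p,\Fil_\Sum T)$ at $p$ and $U_l=\RHom_R(W_l,R)$ at $l$. The cone of $U_l\to\RG(\Q_l,T)$ is $\RHom_R(H^1(\Q_l,T^\star),R)[-1]$. It has no cohomology in degrees below two, because $H^1(\Q_l,T^\star)$ is torsion. So $\tau_{\le1}U_l=\tau_{\le1}\RG(\Q_l,T)$, which is the condition defining $C^\star_\Int$. We obtain a map with cone $\bigoplus_l\tau_{\ge2}U_l$.

If $\fq$ is special, then $R_\fq$ is regular of dimension at most two. If it is not, then $(W_l)_\fq=0$. In both cases the cone is as stated.

Suppose that $\fq$ is not special. By Lemma \ref{lem:local}, $\RG(G_\Sigma,T^\star)_\fq$ has amplitude $[1,2]$, and its term in degree one exceeds its term in degree two by $d^+$ in rank. The complex at $p$ is free of rank $d^++r$ in degree one. The last claim follows.
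\end{proof}

Applying the lemma at the primes of height at most one, with the universal coefficient theorem, we obtain
\begin{equation}\label{eq:ranks}
\rank Y_0=\rank Z^\star,\qquad \rank X=r+\rank Z^\star,\qquad (X_\tors)_\fp\cong E^1(Z^\star)_\fp\quad(\operatorname{ht}\fp=1).
\end{equation}

The next lemma replaces GOR. It is a case of a length formula of Buchsbaum and Rim \cite{BR}, and we include a proof.

\begin{lemma}\label{lem:BR}
Let $A=R_\fq$ with $\fq$ of height two. If $M=\coker(A^{m+1}\to A^m)$ has finite length, then $\len\Ext^2_A(M,A)=\len M$.
\end{lemma}
\begin{proof}
We may assume $M\ne0$. The maximal minors generate an ideal of grade two, so $M$ has a free resolution $0\to A\to A^{m+1}\to A^m$ whose first map is given by the signed minors. The function $\epsilon(N)=\sum_j(-1)^j\len\Tor_j^A(M,N)$ is additive on finitely generated modules. It vanishes on modules of finite length, since $m-(m+1)+1=0$.

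It also vanishes on $A/\fp$ for $\fp$ of height one. To see this, replace $A/\fp$ by its normalization, which is a principal ideal domain. If the matrix has elementary divisors $d_1,\dots,d_m$ there, then $\Tor_0$ is the sum of the quotients by the $d_j$, $\Tor_1$ is the quotient by their product, and $\Tor_2=0$.

So $\epsilon$ vanishes on torsion modules. The canonical module $\Omega$ has rank one, whence $\epsilon(\Omega)=\epsilon(A)=\len M$. The dual of our resolution resolves $\Ext^2_A(M,A)$. Therefore $M\otimes^{\mathbf L}\Omega=\Ext^2_A(\Ext^2_A(M,A),\Omega)$, and local duality gives $\epsilon(\Omega)=\len\Ext^2_A(M,A)$.
\end{proof}

\section{Hida families}\label{sec:Hida}

\subsection{Filtrations}

Choose bases of the lattices adapted to their ordinary lines. Every submodule considered is then spanned by tensor products of basis vectors, so the freeness conditions of Section \ref{sec:selmer} hold. The ranks of $\Fil_\Int,\Fil_i,\Fil_\Sum$ are $1,2,3$ for two families, and $3,4,5$ for three. Thus $r=1$ in both settings.

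\begin{lemma}
Condition {\rm(NE)} holds in both settings.
\end{lemma}
\begin{proof}
Let $\sigma\in G_{\Q_p(\mu_{p^\infty})}$ lift Frobenius. Its eigenvalues on $L_F$ are $a_p(F)$ and a root of unity times $a_p(F)^{-1}$. So each eigenvalue on $L$ is $a_p(F)^{\pm1}$ times a unit depending only on the other families. If one of them were $1$, specializing the other families would show that $a_p(F)$ is constant. But at a form of weight $k$ and level prime to $p$, it is a Weil number of weight $k-1$.
\end{proof}

\subsection{Beilinson--Flach classes}\label{sec:BF}

Consider two families. We absorb the part of $\psi$ of conductor prime to $p$ into $G$, by passing to the primitive family of the twist. The rest of $\psi$ is absorbed into the cyclotomic variable. Then $T$ is the base change to $R$ of the module $M(\mathbf f)^*\hot M(\mathbf g)^*\hot\Lambda_\Gamma(-\mathbf j)$ of \cite{KLZ}, and $N_\I$ is its subquotient $\mathcal F^{-+}$. We take $O$ to contain the roots of unity whose orders are the tame levels.

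Under our standing conventions, the two functionals $\eta_F$ and $\omega_F$ of \cite[Proposition 10.1.1]{KLZ} are defined on free $R_F$-modules of rank one. The functional $\omega_F$ is an isomorphism onto $R_F$. The image of $\eta_F$ is the fractional ideal $\mathfrak h_F^{-1}R_F$, where $\mathfrak h_F$ generates the congruence ideal of $F$. With Hida's function $L_p$ as in \cite[Theorem 7.7.2]{KLZ}, we set
\[
\theta_\I=\mathfrak h_F\,L_p(F,G,1+\mathbf j),\qquad\theta_\II=\mathfrak h_G\,L_p(G,F,1+\mathbf j).
\]
This is the normalization by the congruence ideal also used in \cite{BO}.

Take specializations $f,g$ of level prime to $p$ and weights $k>k'$, and an integer $s$ with $k'\le s<k$. There $L_p(F,G,\cdot)$ is an explicit multiple of the Rankin--Selberg value $L(f,g,s)$. For $k-k'$ large and $s$ near $k$, the multiplier is nonzero and the Euler product converges. Hence $\theta_\I\ne0$, and similarly $\theta_\II\neq0$.

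\begin{remark}
The series $L(f,g,s)$ may lack some Euler factors at bad primes. Restoring them multiplies both $\theta_i$ by the same element of $\Frac(R)^\times$. Theorems \ref{thm:1} and \ref{thm:2}, and their proofs, apply after any such common rescaling.
\end{remark}

For $z\in Y$, let $z_i$ be the image of its localization in $H^1(\Q_p,N_i)$.

\begin{theorem}[Kings--Loeffler--Zerbes]\label{thm:KLZ}
There are a class $z\in Y$, a nonzero $\nu\in R$, and $R$-linear maps $\Col_i\colon H^1(\Q_p,N_i)\to R$ which are isomorphisms at every height one prime, such that
\[
\Col_i(z_i)\in R^\times\nu\,\theta_i\qquad\text{for both $i$.}
\]
\end{theorem}

Here is how this statement is read off from \cite{KLZ}. Fix $c>1$ prime to $6p$ and to the levels. The class $z$ is ${}_c\mathcal{BF}_1^{\mathbf f,\mathbf g}$, and it lies in $Y$ by Proposition 8.1.7. The big logarithm $\mathcal L$ of Theorems 8.2.3 and 8.2.8, formed over $R$, is injective with pseudo-null cokernel. We take $\Col_\I=\mathfrak h_F\langle\mathcal L(\cdot),\eta_F\otimes\omega_G\rangle$. Theorem 10.2.2 says that $\langle\mathcal L(z_\I),\eta_F\otimes\omega_G\rangle$ is a unit times $\nu L_p(F,G,1+\mathbf j)$, where
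\[
\nu=c^2-c^{2\mathbf j-\mathbf k-\mathbf k'}\varepsilon_F(c)^{-1}\varepsilon_G(c)^{-1}.
\]
Here $\mathbf k+2$, $\mathbf k'+2$ are the weights and $\varepsilon_F,\varepsilon_G$ the tame characters. This factor is symmetric in $F$ and $G$. By Proposition 5.2.3, exchanging the two modular curves carries $z$ to the class of $(G,F)$, up to sign. The same results for $(G,F)$ therefore give the case $i=\II$.

\begin{proposition}\label{prop:zeta}
There is an $R$-linear map $\zeta\colon X^\dd\to\Frac(R)$ with $\zeta(x_i)\in R^\times\theta_i$ for both $i$. It maps $\fb$ isomorphically onto $\fa$.
\end{proposition}
\begin{proof}
Through the map $C^\star_\Int\to C'$, the class $z$ defines a linear form on $\tX$, hence on $X^\dd$. Up to sign, its composite with $P_i\to\tX$ is the local Tate pairing with $z_i$.

By Lemma \ref{lem:local} and duality, pairing with a generator of $P_i^\dd$ is a map $H^1(\Q_p,N_i)\to R$ that is an isomorphism at every height one prime. So is $\Col_i$. As $R$ is normal, the two maps differ by a unit. Thus our linear form sends $x_i$ to a unit times $\nu\theta_i$. Dividing by $\nu$ gives $\zeta$.

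It remains to show that the torsion-free module $\fb$ has rank at most one. The isomorphism $L_F^\dagger\cong L_F\otimes(\det L_F)^{-1}$ carries $(\Fil L_F)^\perp$ to the twist of $\Fil L_F$, and similarly for $G$. So, with its filtrations, $T^\star$ is the twist of $L_F\hot L_G\otimes R$ by $\psi'u\kappa$. Here $\psi'$ has finite order and $u$ is an $R_0^\times$-valued character of $\Gamma$. The $R_0$-automorphism $\gamma\mapsto u(\gamma)^{-1}\gamma^{-1}$ of $R$ carries $\kappa^{-1}$ to $u\kappa$.

Theorem \ref{thm:KLZ} for $(F,G,\psi')$ therefore gives a class in $Y^\star$ with nonzero image in $P$. By \eqref{eq:long} this image dies in $\tX$. Since $P$ is torsion-free of rank two, $\rank\fb\le1$.
\end{proof}

\section{Description of the Cassels--Tate sequence}\label{sec:CT}

\subsection{Euler characteristics modulo pseudo-null modules}

Let $\mathcal Q$ be the quotient of the category of finitely generated $R$-modules by the pseudo-null ones. If $f\colon M\to N$ has pseudo-null kernel and cokernel, put
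\[
(N:M)=c_2(\coker f)-c_2(\ker f).
\]
This index is additive under composition, so it extends to all isomorphisms in $\mathcal Q$. For torsion modules, such an isomorphism is the same as a family of isomorphisms at the height one primes.

Let $M^\bullet$ be a finite exact sequence in $\mathcal Q$. Suppose that $K^\bullet$ is a complex of modules isomorphic to it, term by term, as a complex in $\mathcal Q$. The cohomology of $K^\bullet$ is then pseudo-null, and we put
\[
\chi(M^\bullet)=\sum_j(-1)^j\Big(c_2\big(H^j(K^\bullet)\big)+(M^j:K^j)\Big).
\]
This does not depend on $K^\bullet$. Indeed, the long exact cohomology sequences show that it is unchanged under a chain map whose terms have pseudo-null kernel and cokernel. Given two choices, first divide their terms by the largest pseudo-null submodules. The comparison isomorphisms then have largest domains of definition. These form a subcomplex of the first choice which maps to the second.

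If every $M^j_\fq$ has finite length, the coefficient of $\fq$ in $\chi(M^\bullet)$ is $\sum_j(-1)^j\len M_\fq^j$.

\subsection{The sequence}

By \eqref{eq:long}, the maps $(Y^\star)^\dd\to P^\dd\to X^\dd$ have composite zero. Define
\[
V=\ker(P^\dd\to X^\dd),\qquad B'=V/\im\big((Y^\star)^\dd\big),\qquad B=X^\dd/\fb^\dd.
\]
Let $Z^\natural=\tX/\im P$, and consider the diagram with exact rows
\begin{equation}\label{eq:snake}
\begin{array}{ccccccccc}
0&\to&P/\im Y^\star&\to&\tX&\to&Z^\natural&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&\fb^\dd&\to&X^\dd&\to&B&\to&0.
\end{array}
\end{equation}
The first two vertical maps have pseudo-null cokernels. By the snake lemma, the complex
\[
K^\bullet\colon\qquad (P\cap V)/\im Y^\star\to\tX_\tors\to Z^\natural\to B,
\]
placed in degrees $-2,-1,0,1$, is exact in $\mathcal Q$. By \eqref{eq:PT}, \eqref{eq:long} and \eqref{eq:ranks}, its terms are isomorphic in $\mathcal Q$ to $B'$, $E^1(Z^\star)$, $Z$ and $B$. This defines the sequence (CT), with $Z$ in degree zero. Its middle map is the generalized Cassels--Tate pairing of \cite{Fl} and \cite[Chapter 10]{Nek}.

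\begin{proposition}\label{prop:main}
Suppose that $r=1$ or that $\Loc$ holds. Then
\[
\partial(\fb)=\chi(\CT)+c_2\big(E^2(Z^\star)\big)+\ff.
\]
\end{proposition}
\begin{proof}
\emph{Step 1: computing $\chi(\CT)$.} Let $\overline P$ be the image of $P$ in $\fb$. The snake lemma for \eqref{eq:snake} gives
\[
\sum_j(-1)^jc_2\big(H^j(K^\bullet)\big)=c_2(\fb^\dd/\overline P)-\partial(\tX)=\partial(\fb)+c_2(\fb/\overline P)-\partial(\tX).
\]
The kernel of $(Y^\star)^\dd\to P^\dd$ is $Y_0^\dd$, and it meets $Y^\star$ in $Y_0$. Hence
\[
(B':K^{-2})=c_2\big(V/(P\cap V)\big)-\partial(Y^\star)+\partial(Y_0).
\]
The exact sequence $0\to V/(P\cap V)\to P^\dd/P\to\fb/\overline P\to0$ and Lemma \ref{lem:P} give
\[
c_2\big(V/(P\cap V)\big)+c_2(\fb/\overline P)=h(\Q_p,\gr D^\star).
\]
Both $Z$ and $Z^\natural$ lie in $\tZ$. Comparing \eqref{eq:PT} for $\bullet=\Int$ with \eqref{eq:long}, we find
\[
(Z:Z^\natural)=h(\Q,D)+h(\Q_p,\gr D)-h(\Q_p,D/\Fil_\Int D)-c_2\big(H^3(C_\Sum)\big).
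\]
Adding up,
\begin{equation}\label{eq:step1}
\chi(\CT)=\partial(\fb)-\big(e(T)-\partial(Y)\big)+h(\Q_p,\gr D^\star)-\partial(Y^\star)-\Theta,
\end{equation}
where
\[
\Theta=\partial(\tX)+c_2\big(H^3(C_\Sum)\big)+\big(E^1(Z^\star):\tX_\tors\big)-\partial(Y_0).
\]
The proposition follows from \eqref{eq:step1} once we show that
\begin{equation}\label{eq:step2}
\Theta=c_2\big(E^2(Z^\star)\big)+\partial(Y)+\sum_{l\in\Sigma_0}c_2\big((W_l)_\pn\big)+h(\Q_p,D^\star/\Fil_\Int D^\star)-h(\Q,D^\star).
\end{equation}
We check this at each prime $\fq$ of height two. From now on all modules are localized at $\fq$, and cycles are replaced by their coefficients.

\emph{Step 2: $\fq$ is not special.} The modules $W_l$ and $H^3(C_\Sum)$ and all the terms $h(\cdot,\cdot)$ vanish. By Lemma \ref{lem:dual}, $\tX$ and $Z^\star$ are the cokernels of a matrix and of its transpose. The kernels $Y_0$ and $Y$ are reflexive. The standard exact sequence for a module and its transpose,
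\[
0\to E^1(Z^\star)\to\tX\to\tX^\dd\to E^2(Z^\star)\to0,
\]
shows that both sides of \eqref{eq:step2} equal $\len E^2(Z^\star)$.

\emph{Step 3: $\fq$ is special.} Now $R_\fq$ is regular by Lemma \ref{lem:special}. In particular $C_\Sum=\RHom(C',R_\fq)[-3]$, and $\len E^2(M)=\len M_\pn$ for every finitely generated $M$. Write $Z'=H^2(C')$ and $U=H^3(C')$. By Lemma \ref{lem:dual}, $H^1(C')=Y$, and there is an exact sequence
\[
0\to H^2(C^\star_\Int)\to Z'\to\bigoplus_lE^2(W_l)\to H^3(C^\star_\Int)\to U\to0.
\]
Combine this with \eqref{eq:PT} for $C^\star_\Int$. We see that $Z^\star\subset Z'$, that $Z'/Z^\star$ and $U$ have finite length, and that
\begin{equation}\label{eq:a}
\len(Z'/Z^\star)-\len U=\sum_l\len(W_l)_\pn+h(\Q_p,D^\star/\Fil_\Int D^\star)-h(\Q,D^\star).
\end{equation}

Consider the spectral sequence $E^a(H^{3-b}(C'))\Rightarrow H^{a+b}(C_\Sum)$. We have $E^a(U)=0$ for $a\neq2$. Since $Y$ is torsion-free and $Y^\dd$ is free, $E^2(Y)=0$ and $\len E^1(Y)=\partial(Y)$. The spectral sequence therefore reduces to two exact sequences
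\begin{gather*}
0\to Y_0\to (Z')^\dagger\to E^2(U)\to\tX_\tors\to E^1(Z')\to0,\\
0\to\tX/\tX_\tors\to Y^\dagger\to E^2(Z')\to H^3(C_\Sum)\to E^1(Y)\to0.
\end{gather*}
The reflexive modules $(Z')^\dagger$ and $Y^\dagger$ are the reflexive hulls of the terms preceding them. Hence
\begin{gather}
\big(E^1(Z'):\tX_\tors\big)=\partial(Y_0)-\len U,\label{eq:b}\\
\partial(\tX)+\len H^3(C_\Sum)=\len E^2(Z')+\partial(Y).\label{eq:c}
\end{gather}
Finally, the exact sequence
\[
0\to E^1(Z')\to E^1(Z^\star)\to E^2(Z'/Z^\star)\to E^2(Z')\to E^2(Z^\star)\to0
\]
gives
\begin{equation}\label{eq:d}
\big(E^1(Z^\star):E^1(Z')\big)=\len(Z'/Z^\star)-\len E^2(Z')+\len E^2(Z^\star).
\end{equation}
Add \eqref{eq:b}, \eqref{eq:c} and \eqref{eq:d}, and substitute \eqref{eq:a}. The result is \eqref{eq:step2}.
\end{proof}

\begin{proposition}\label{prop:finite}
Let $\fq$ have height two, and suppose that $Z_\fq$ and $Z^\star_\fq$ have finite length. Then the coefficient of $\fq$ in $\chi(\CT)$ is $\len Z_\fq$. If $r=1$ or $R_\fq$ is Gorenstein, then $\len E^2(Z^\star)_\fq=\len Z^\star_\fq$.
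\end{proposition}
\begin{proof}
Since $R_\fq$ has depth two, $E^1(Z^\star)_\fq=0$. By exactness of (CT) in $\mathcal Q$, the modules $B_\fq$ and $B'_\fq$ have finite length. Also $Y_0=0$ by \eqref{eq:ranks}. So both $B$ and $B'$ are quotients of a reflexive module by a reflexive submodule, and they have no associated prime of height two. Thus $B_\fq=B'_\fq=0$, which proves the first claim.

The second is local duality if $R_\fq$ is Gorenstein, in particular if $\fq$ is special. If $\fq$ is not special and $r=1$, it follows from Lemmas \ref{lem:dual} and \ref{lem:BR}.
\end{proof}

\begin{remark}
At the level of modules, $\chi(\CT)$ cannot be replaced by $c_2(Z_\pn)$. Over a regular local ring $A$ with parameters $x,y$, take $X=A\oplus A/x$, $x_\I=(x,0)$ and $x_\II=(y,1)$. Then $\partial(X)=0$, and $Z\cong A/x$ has no pseudo-null submodule, but $\fb=(x,y)$ has colength one. The missing length is that of the cokernel of $X_\tors\to Z$.
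\end{remark}

\section{Proofs of the theorems}

\begin{lemma}\label{lem:div}
The module $S_i$ is torsion if and only if $X$ has rank $r$ and $P_i^\dd\to X^\dd$ is injective. In that case
\[
\Div S_i=\Div X_\tors+\Div\big(X^\dd/P_i^\dd\big).
\]
If both $S_i$ are torsion and their divisors have no common component, then $Z$ and $Z^\star$ are pseudo-null.
\end{lemma}
\begin{proof}
We know that $S_i$ agrees with $\tX/\im P_i$ in height at most one, that $\rank P_i=r$, and that $\rank X\ge r$. This gives the criterion. The formula follows because $P_i$ then meets $\tX_\tors$ trivially.

In the last situation $Z$ is pseudo-null, being a quotient of both $S_i$. So is $X_\tors$, by the formula. By \eqref{eq:ranks}, $Z^\star$ is torsion and $E^1(Z^\star)$ is pseudo-null. Hence $Z^\star$ is pseudo-null.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:2}]
Proposition \ref{prop:zeta} gives $\fa\cong\fb$, so $\partial(\fa)=\partial(\fb)$. Apply Propositions \ref{prop:main} and \ref{prop:finite} with $r=1$.
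\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:1}]
By GCD we have $\fa^\dd=R$, so \eqref{eq:main} follows from Theorem \ref{thm:2}. Since $Z^\star$ is pseudo-null, \eqref{eq:ranks} shows that $X$ has rank one and that $X_\tors$ is pseudo-null. Since $Z$ is pseudo-null, $\fb^\dd=X^\dd$. Thus $\zeta$ identifies $X^\dd$ with $\fa^\dd=R$, and sends $x_i$ to a unit times $\theta_i$. By Lemma \ref{lem:div}, $S_i$ is torsion and $\Div S_i=\Div\theta_i$.
\end{proof}

\begin{remark}
Whenever $Z^\star$ is torsion, the same argument shows that both $S_i$ are torsion and that $\mathfrak d=\Div\theta_i-\Div S_i$ does not depend on $i$. Under GCD we have $\mathfrak d\le0$. So GCD and one divisibility $\mathfrak d\ge0$, which is the direction given by Euler systems as in \cite{BO}, imply MC, the pseudo-nullity of $Z$ and $Z^\star$, and \eqref{eq:main}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{thm:3}]
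By Lemma \ref{lem:div}, $X$ has rank one and the element $x_\I/x_\II$ of $\Frac(R)$ has divisor $\Div S_\I-\Div S_\II$. As $R$ is normal, \eqref{eq:ratio} shows that it is a unit times $\theta_\I/\theta_\II$. Hence $\fa\cong\fb$, and Propositions \ref{prop:main} and \ref{prop:finite} apply. The last assertion follows from Lemma \ref{lem:div}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:4}]
Let $\varphi$ be the Hecke character of $\Q(\sqrt{-7})$ attached to $X_0(49)$. For $a\ge1$, let $f_a$ be the newform of weight $a+1$ attached to $\varphi^a$. The prime $11$ splits, and $a_{11}(f_1)=4$. The family $F$ passes through the $f_a$ with $a\equiv1\pmod{10}$, and $G$ through the $f_b$ with $b\equiv2\pmod{10}$. Both Hecke rings are power series rings over $O$. So $R$ is regular and GOR holds.

Let $u$ be the unramified character of $G_{\Q_{11}}$ modulo $11$ that sends Frobenius to $4$. The residual representations of $F$ and $G$ restrict to $\omega u^{-1}\oplus u$ and $\omega^2u^{-2}\oplus u^2$. They are therefore $p$-distinguished. They are also absolutely irreducible, being induced from characters that differ from their conjugates. The residual constituents of $T$ at $11$ are
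\[
\omega^2u^{-3},\qquad u,\qquad\omega u^{-1},\qquad\omega^{-1}u^3,
\]
so $\Loc$ holds. The character $\varepsilon_F$ is trivial and $\varepsilon_G$ is the quadratic character modulo $7$. With $c=89$, the factor $\nu$ is congruent to $2$ modulo the maximal ideal. So both $\theta_i$ lie in $R$, by Theorem \ref{thm:KLZ}.

Now let $a\equiv1$ and $b\equiv2\pmod{20}$, and put $s=(a+b+1)/2$. Then $s\equiv2\pmod{10}$, so $(f_a,f_b,s)$ is a point of $R$ for our choice $\psi=\omega^{-1}$. It is in the interpolation range of $\theta_\I$ if $a>b$, and of $\theta_\II$ if $a<b$. We have
\[
L(f_a,f_b,s)=L(\varphi^{a+b},s)\,L(\varphi^a\overline\varphi^{\,b},s),
\]
and both factors are entire. For odd $n$, the root number of $L(\varphi^n,\cdot)$ is $(-1)^{(n-1)/2}$ \cite{GZ}. Since $a+b\equiv3\pmod4$ and $s$ is the central point, the first factor vanishes.

All these points lie on the hypersurface where the cyclotomic variable is central. It is defined by a height one prime $\fp$ with $R/\fp\cong R_0$, a power series ring in the two weight variables. The points with $a>b$ are Zariski dense in it, and so are those with $a<b$. Hence $\theta_\I$ and $\theta_\II$ are nonzero elements of $\fp$.
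\end{proof}

We end with two unbalanced functions. For three families, keep $\Fil_\I L$, and now let $\Fil_\II L$ be the unbalanced submodule for $G$. Then $r=2$.

\begin{proposition}\label{prop:unb}
Assume {\rm MC}, {\rm GCD}, {\rm GOR} and $\Loc$ for this pair. Then $Z$ and $Z^\star$ are pseudo-null, and
\[
c_2\big(R/(\theta_\I,\theta_\II)\big)=c_2(Z)+c_2(Z^\star)+\sum_{l\in\Sigma_0}c_2\big((W_l)_\pn\big)+c_2\Big(\frac{P_\I+P_\II}{P_\I+\theta_\II X^\dd}\Big),
\]
where the sums of modules are taken in $X^\dd$. In particular, \eqref{eq:LP} holds with $\ge$ in place of equality.
\end{proposition}
\begin{proof}
The $P_i$ are free, so $\fb=P_\I+P_\II$. By Lemma \ref{lem:div}, the modules $Z$, $Z^\star$ and $X_\tors$ are pseudo-null, and $\fb^\dd=X^\dd$. The ring $R$ is Gorenstein \cite[\S5]{LP}. Propositions \ref{prop:main} and \ref{prop:finite} show that $c_2(X^\dd/\fb)$ is the sum of the first three terms on the right.

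The module $M_i=X^\dd/P_i$ has divisor $\Div\theta_i$, and all its associated primes have height one. So $\theta_\II$ kills $M_\II$, that is, $\theta_\II X^\dd\subset P_\II$. By GCD, $\theta_\II$ is a nonzerodivisor on $M_\I$ and on $R/\theta_\I$. These two modules have the same divisor, so additivity of Herbrand quotients gives $c_2(M_\I/\theta_\II M_\I)=c_2(R/(\theta_\I,\theta_\II))$. The exact sequence
\[
0\to\fb/(P_\I+\theta_\II X^\dd)\to M_\I/\theta_\II M_\I\to X^\dd/\fb\to0
\]
completes the proof.
\end{proof}

\end{document}
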